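\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\MUt}{\widetilde{MU}{}}
\newcommand{\tmf}{\operatorname{tmf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\notimm}{\not\subseteq}

\begin{document}
\title[Nonimmersions implied by one differential]
{Nonimmersions of $RP^n$ implied by one differential in Real cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{immersion, projective space, axial map, Real cobordism}
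\subjclass[2020]{57R42, 55N22}

\begin{abstract}
Bruner, Davis, and Mahowald obtained two families of nonimmersions of real
projective spaces from the spectrum $\tmf$. We give a short proof of their
theorem which needs neither $\tmf$ nor any calculation over the Steenrod
algebra.

Complex conjugation on $MU$ provides a differential $d_3$. Applied to an axial
map, it yields a relation in a regular local ring of dimension 2, and three
binomial coefficients show that this relation fails. The divisibility
hypothesis in the original theorem turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The following theorem is due to Bruner, Davis, and Mahowald \cite{BDM}. Its
proof was completed by Davis and Mahowald in \cite{DM}.

\begin{thm}[{\cite[1.1]{BDM}, \cite[1.1]{DM}}]\label{BDMthm}
Let $M$ and $h$ be positive integers, with $M$ a multiple of the least
$2$-power which is $\ge h$.
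\begin{itemize}
\item[a.] If $\alpha(M)=4h-1$, then $P^{8M+8h+2}\notimm\R^{16M-8h+10}$.
\item[b.] If $\alpha(M)=4h-2$, then $P^{8M+8h}\notimm\R^{16M-8h+12}$.
\end{itemize}
\end{thm}
\noindent We write $P^n$ for real projective $n$-space, $\notimm$ for ``does
not immerse in,'' $\alpha(M)$ for the sum of the binary digits of $M$, and
$\nu(M)$ for the exponent of 2 in $M$.

It is useful to compare this with the theorem of Davis \cite{Ann} that
\begin{equation}\label{Davis}
P^{2(m+\alpha(m)-1)}\notimm\R^{4m-2\alpha(m)}.
\end{equation}
In this note we prove the following result.

\begin{thm}\label{main}
If $m$ is a positive even integer and $\alpha(m)\equiv0$ or $3$ mod $4$, then
$$P^{2(m+\alpha(m)-1)}\notimm\R^{4m-2\alpha(m)+2}.$$
\end{thm}

Let $m=4M+2$, so that $\alpha(m)=\alpha(M)+1$. The cases $\alpha(m)=4h$ and
$\alpha(m)=4h-1$ of Theorem \ref{main} are then exactly \ref{BDMthm}.a and
\ref{BDMthm}.b, with no divisibility condition on $M$.

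The proof in \cite{BDM} computes part of the $\tmf$-cohomology of a product of
projective spaces by the Adams spectral sequence, and estimates a list of
binomial coefficients which grows with $h$. It also requires a formula for the
effect of an axial map, which \cite{DM} supplies by determining
$\tmf^{8*}(P^\infty\times P^\infty)$ in positive gradings and then controlling
an infinite series of correction terms. A shorter argument for $h=1$ appears in
\cite{DM}, but it depends on the same formula. The method was carried further
in \cite{D11}. Kitchloo and Wilson \cite{KW} computed instead with the Real
Johnson--Wilson theory $ER(2)$. They improved (\ref{Davis}) for certain residues
of $(m,\alpha(m))$ mod 8, and their results overlap Theorem \ref{main}.

Our proof uses the ordinary formal group law of $MU$, so there are no correction
terms, and it treats all $h$ at once. Several of its ingredients are borrowed.
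The reduction to axial maps is that of James \cite{Ja}, and Astey \cite{As}
observed that the axial class is a unit times $x-y$. The idea of sharpening
(\ref{Davis}) with a Real-oriented theory is that of \cite{KW}, which is the
closest earlier work. The ring in which we calculate is Drinfeld's ring of level
structures \cite[\S4]{Dr} in height 2 at the prime 2. Exchanging factors of 2
for factors of $xy(x-y)$, as we do in Lemma \ref{trade}, is a form of the
$BP\langle2\rangle$-calculation of \cite{Ann}; see \cite{Mi} for a recent
odd-primary version of that calculation. The step which we have not found in
the literature is to apply $d_3$ in the cohomology of the \emph{pair}
$(P^\infty\times P^\infty,P^{2a-2}\times P^{2b-2})$ and to divide the resulting
relation by 2. No other differential is needed.

In Section \ref{pfsec}, we state a necessary condition for the existence of an
axial map (Theorem \ref{axial}) and deduce Theorem \ref{main} from it. Section
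\ref{MUsec} records what we need about $MU^*(P^\infty\times P^\infty)$, and
Section \ref{axialsec} proves Theorem \ref{axial}. Apart from textbook material,
we quote only two classical facts about complex conjugation on $MU$ and $KU$.
They are stated at the start of Section \ref{axialsec}. In particular, we do
not assume (\ref{Davis}), which is recovered in Remark \ref{Davisrmk}.

\section{Proof of Theorem \ref{main}}\label{pfsec}
Let $\Lambda=\Z_2^\wedge[[v]]$, and let $F$ be the 2-typical formal group law
over $\Lambda$ with Araki parameters $v_1=v$, $v_2=1$, and $v_i=0$ for $i>2$
(\cite[A2.2]{Ra}). Its 2-series is $[2](T)=2T+_FvT^2+_FT^4$. Hence the series
$p(T)=[2](T)/T$ satisfies
\begin{equation}\label{p}
p(T)=2+vT+\cdots\qquad\text{and}\qquad p(T)\equiv T^3\ \bmod (2,v).
\end{equation}
Define
$$R=\Lambda[[x,y]]\Big/\Bigl(p(x),\ \frac{p(x)-p(y)}{x-y}\Bigr),
\qquad z=x+_Fy\in R.$$
We write $r\sim s$ if $r$ is a unit times $s$.

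\begin{prop}\label{ring}
The ring $R$ is a complete regular local ring of dimension $2$, with maximal
ideal $\m=(x,y)$ and residue field $\F_2$. Thus it is a domain, with associated
graded ring $\gr R=\F_2[x,y]$. In $R$ we have
$$p(x)=p(y)=p(z)=0,\qquad z\sim x-y,\qquad 2\sim xyz\ne0.$$
\end{prop}
\begin{proof}
The ring $\Lambda[[x,y]]$ is complete regular local, with parameters $2,v,x,y$.
By (\ref{p}), the two defining relations of $R$ are congruent to $2$ and $v$
modulo the square of the maximal ideal. This gives the structure of $R$.

Clearly $p(x)=p(y)=0$. Therefore $[2](z)=0$ and $z=x-_Fy\sim x-y$. Since
$z\equiv x+y$ mod $\m^2$, the elements $0,x,y,z$ are distinct. As $R$ is a
domain, we get $p(z)=0$, and then
$$p(T)=(T-x)(T-y)(T-z)w(T)$$
for some $w(T)\in R[[T]]$. By (\ref{p}), $w(T)\equiv1$ mod $\m$. Now set $T=0$.
\end{proof}

Let $\xi$ denote the Hopf line bundle over any real projective space. A map
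$P^r\times P^s\to P^t$ is \emph{axial} if it pulls $\xi$ back to the external
tensor product $\xi\otimes\xi$. Let $\eps_n=0$ if $n\equiv0,1$ mod 4, and
$\eps_n=1$ if $n\equiv2,3$ mod 4. The next result is proved in Section
\ref{axialsec}.

\begin{thm}\label{axial}
If there is an axial map $P^{2a-2}\times P^{2b-2}\to P^{2c-2}$, then in $R$
\begin{itemize}
\item[a.] $z^c\in(x^a,y^b)$, and
\item[b.] $(\eps_ayz+\eps_bxz+\eps_cxy)\,z^{c-1}\in(x^{a+1},y^{b+1})$.
\end{itemize}
\end{thm}

To use it, we need a way to recognize nonzero elements of
$Q=R/(x^{a+1},y^{b+1})$. Filter $Q$ by powers of $\m$. Since $x,y$ is a regular
sequence generating $\m$, the length of $Q$ is $(a+1)(b+1)$. Hence the evident
surjection
$$\F_2[x,y]/(x^{a+1},y^{b+1})\longrightarrow\gr Q$$
is an isomorphism. The \emph{initial form} of an element of
$\m^iQ-\m^{i+1}Q$ is its class in $\m^iQ/\m^{i+1}Q$. It is not changed when
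the element is multiplied by a unit.

For a homogeneous polynomial $G\in\Z[x,y]$ and $j\ge0$, let $G_j\in\Z[x,y]$ be
obtained from $\bigl(xy(x-y)\bigr)^jG$ by deleting the monomials divisible by
$x^{a+1}$ or $y^{b+1}$.

\begin{lem}\label{trade}
Suppose that $G_j$ is not divisible by $2^{j+1}$ in $\Z[x,y]$ for some $j$, and
take the least such $j$. Then $2^j$ divides $G_j$, the image of $G$ in $Q$ is
nonzero, and its initial form is the mod $2$ reduction of $G_j/2^j$, of degree
$\deg G+3j$.
\end{lem}
\begin{proof}
Let $i<j$. The polynomial $G_{i+1}$ is obtained from $xy(x-y)G_i$ by deleting
monomials, and so, like $G_i$, it is divisible by $2^{i+1}$. Since
$2\sim xy(x-y)$, we have in $Q$
$$G_i/2^i=2\cdot(G_i/2^{i+1})\sim xy(x-y)\cdot(G_i/2^{i+1})=G_{i+1}/2^{i+1}.$$
Here all divisions are performed in $\Z[x,y]$. Thus $G\sim G_j/2^j$ in $Q$.
The polynomial $G_j/2^j$ is homogeneous, and its mod 2 reduction is nonzero in
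$\gr Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\alpha(m)-1$, let $N$ be a sufficiently large 2-power, and put
$$a=m+k+1,\qquad b=N-2m+k,\qquad c=N-m-k.$$
Suppose that $P^{2a-2}$ immerses in $\R^{4m-2k}$. The normal bundle has rank
$2c-2b$. It is stably equivalent to $(2N-2a+1)\xi=(2c-1)\xi$, because $2N\xi$ is
trivial. Since $2c-1>2a-2$, it follows that $(2c-1)\xi$ has $2b-1$ everywhere
independent sections. These give a map $S^{2a-2}\times S^{2b-2}\to S^{2c-2}$
which is odd in each variable, and hence an axial map
$$P^{2a-2}\times P^{2b-2}\to P^{2c-2}.$$
Our hypotheses give $b\equiv k\equiv2$ or $3$ mod 4, so $\eps_b=1$. Also
$a+c\equiv1$ mod 4, so $\eps_a=\eps_c$.

Let $G=(x-y)^{c-1}$, so that $G\sim z^{c-1}$ in $R$. The polynomial $G_k$ has
degree $c-1+3k=a+b-2$, and so it has only three terms:
$$G_k=\pm\tbinom{N-m-1}{m-1}x^{a-2}y^b\pm\tbinom{N-m-1}{m}x^{a-1}y^{b-1}
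\pm\tbinom{N-m-1}{m+1}x^ay^{b-2}.$$
We have $\nu\binom{N-m-1}i=\nu\binom{m+i}i$ when $m+i<N$. The three
coefficients therefore have the same 2-exponents as
$$\tfrac12\tbinom{2m}m,\qquad\tbinom{2m}m,\qquad\tfrac{2m+1}{m+1}\tbinom{2m}m.$$
Since $\nu\binom{2m}m=\alpha(m)=k+1$ and $m$ is even, we obtain
\begin{equation}\label{Gk}
G_k\equiv2^kx^{a-2}y^b\pmod{2^{k+1}}.
\end{equation}

First suppose $\eps_a=\eps_c=0$. Then \ref{axial}.b says that $H=x(x-y)G$ is 0
in $Q$. But (\ref{Gk}) gives $H_k\equiv2^kx^ay^b$ mod $2^{k+1}$, contrary to
Lemma \ref{trade}.

Now suppose $\eps_a=\eps_c=1$. By (\ref{Gk}) and Lemma \ref{trade}, $G$ is
nonzero in $Q$, and its initial form $\gamma$ is the reduction of $G_j/2^j$ for
some $j\le k$. The degree of $\gamma$ is $a+b-2-3(k-j)$. By Theorem \ref{axial},
both $xyz$ and $yz+xz+xy$ annihilate $G$ in $Q$. Hence $\gamma$ is annihilated
in $\gr Q$ by
$$xy(x+y)\qquad\text{and}\qquad x^2+xy+y^2.$$
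The ideal generated by these two forms contains $x^3$ and $y^3$. So each
monomial of $\gamma$ is divisible by $x^{a-2}y^{b-2}$, and
$\deg\gamma\ge a+b-4$. This forces $j=k$, and then $\gamma=x^{a-2}y^b$ by
(\ref{Gk}). But now $(x^2+xy+y^2)\gamma=x^ay^b\ne0$, a contradiction.
\end{proof}

\begin{rmk}\label{Davisrmk}
Part a of Theorem \ref{axial} already gives (\ref{Davis}) for every $m\ge1$.
Keep the notation above. An immersion in $\R^{4m-2k-2}$ gives an axial map with
$b+1$ in place of $b$, so that $z^c\in(x^a,y^{b+1})$ and $H=0$ in $Q$. However,
$H_k=\pm\binom{N-m}mx^ay^b$ and $\nu\binom{N-m}m=\nu\binom{2m-1}m=k$.
\end{rmk}

\section{$MU$-cohomology of $P^\infty\times P^\infty$}\label{MUsec}
The facts in this section are standard, but we include their proofs. Let
$P=P^\infty$, $B=P\times P$, and $A=MU^*(B)$. Let $x\in MU^2(P)$ be the Euler
class of $\xi\otimes\C$, and let $x,y\in A$ be the corresponding classes from
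the two factors. We now use the formal group law of $MU$, and write its 2-series
as
$$[2](T)=2T+T^2t(T).$$
Here $t(0)$ generates $MU^{-2}\cong\Z$.

\begin{prop}\label{MU}
Let $n$, $a$, and $b$ be positive integers, and let $X=P^{2a-2}\times P^{2b-2}$.
\begin{itemize}
\item[a.] $MU^*(P)=MU^*[[x]]/([2](x))$ and $A=MU^*[[x,y]]/([2](x),[2](y))$.
In each ring, multiplication by $x$ is injective on the ideal $(x)$.
\item[b.] The map $MU^*(P,P^{2n-2})\to MU^*(P)$ is injective, with image
$(x^n)$. We let $e_n$ denote the class which maps to $x^n$.
\item[c.] The $A$-module $MU^*(B,X)$ is generated by the pullbacks $e_a'$ and
$e_b''$ of $e_a$ and $e_b$ under the two projections.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $Y$ be a space such that $C=MU^*(Y)$ has no 2-torsion. The circle bundle
$P\times Y\to CP^\infty\times Y$ has Euler class $[2](x)$, which is not a zero
divisor in $C[[x]]$. The Gysin sequence gives
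$MU^*(P\times Y)=C[[x]]/([2](x))$. If $x^2f=[2](x)g$ in $C[[x]]$, then $2g(0)=0$.
So $x$ divides $g$, and $xf$ is a multiple of $[2](x)$. This proves the
injectivity.

We may take $Y$ to be a point. We may then take $Y=P$, for $MU^*(P)$ has no
2-torsion: an equation $2f=[2](x)g$ in $MU^*[[x]]$ implies that 2 divides $g$,
since $[2](x)$ is nonzero in the domain $(MU^*/2)[[x]]$.

(b) The space $P/P^{2n-2}$ is the Thom space of
$(2n-1)\xi=(n-1)(\xi\otimes\C)\oplus\xi$ over $P$, and the quotient map is
homotopic to the zero section. In particular $\Th(\xi)\simeq P$. The Thom
isomorphism for $(n-1)(\xi\otimes\C)$ identifies the map in (b) with
multiplication by $x^{n-1}$ on $\MUt^*(P)=(x)$. Now use (a).

(c) Let $B_1=P^{2a-2}\times P$ and $B_2=P\times P^{2b-2}$, so that
$X=B_1\cap B_2$. The reduced cohomology groups of $P\wedge P_+$, $P_+\wedge P$,
and $P\wedge P$ are the ideals $xA$, $yA$, and $xyA$. Just as in (b), it follows
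that $MU^*(B,B_1)$, $MU^*(B,B_2)$, and $MU^*(B,B_1\cup B_2)$ inject into $A$,
with images $x^aA$, $y^bA$, and $x^ay^bA$. In the Mayer--Vietoris sequence
$$MU^*(B,B_1\cup B_2)\to MU^*(B,B_1)\oplus MU^*(B,B_2)\to MU^*(B,X),$$
the first map is thus injective in every degree, and so the second is surjective.
\end{proof}

\section{The differential on the axial class}\label{axialsec}
In this section we prove Theorem \ref{axial}. Let $MU_\R$ and $K\R$ be the
$C_2$-ring spectra given by $MU$ and $KU$ with complex conjugation
(\cite{La}, \cite{At}), and let $\rho$ be the regular representation of $C_2$.
We use the following two facts.
\begin{enumerate}
\item[(I)] Let $C_2$ act on $CP^\infty$ by conjugation. Every class in
$MU^{2n}(CP^\infty\times CP^\infty)$ is represented by an equivariant stable map
$(CP^\infty\times CP^\infty)_+\to S^{n\rho}\wedge MU_\R$. This is part of Araki's
theory of Real orientations (\cite{Ar}, \cite[\S2]{HK}): the $MU_\R$-cohomology
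of $CP^\infty\times CP^\infty$ is a power series ring on two classes of degree
$\rho$, and the coefficients of the resulting formal group law lift generators
of $MU^*$.
\item[(II)] There are an equivariant unit-preserving map $MU_\R\to K\R$ and a
Bott equivalence $S^\rho\wedge K\R\simeq K\R$ (\cite{At}, \cite[\S2]{HK}). In the
homotopy fixed point spectral sequence $H^*(C_2;\pi_*KU)\Rightarrow\pi_*KO$,
the generator of $\pi_4KU$ has nonzero $d_3$. This is the differential which
kills $\eta^3$; see, for example, \cite{HS}.
\end{enumerate}

Let $\tau$ be the multiplicative operation on $MU^*(-)$ induced by conjugation.
Call a pointed CW complex $Y$ \emph{good} if $\MUt^*(Y)$ vanishes in odd degrees
and $\tau=(-1)^n$ on $\MUt^{2n}(Y)$ for all $n$.

Give $Y$ the trivial action, and consider the homotopy fixed point spectral
sequence of the function spectrum $\operatorname{Map}(Y,S^{n\rho}\wedge MU_\R)$.
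It has
$$E_2^{s,i}=H^s\bigl(C_2;\MUt^{2n-i}(Y)\bigr),$$
where the generator of $C_2$ acts as $(-1)^n\tau$. If $Y$ is good, then
$E_3=E_2$, and the action is by $+1$ when $i=0$ and by $-1$ when $i=2$. Thus
$d_3:E_3^{0,0}\to E_3^{3,2}$ is a homomorphism
$$D:\MUt^{2n}(Y)\to\MUt^{2n-2}(Y)/2.$$
It is natural for maps of good spaces. Since the spectral sequences are
multiplicative, $D$ obeys the Leibniz rule for the products defined by any map
$Y\to Y_1\wedge\cdots\wedge Y_r$ with $Y$ and all $Y_i$ good. Convergence of the
spectral sequence plays no role.

The space $B$ is the fixed set of $CP^\infty\times CP^\infty$, and restriction to
it is surjective in $MU$-cohomology by \ref{MU}.a. By (I), every class in $A$ is
represented by an equivariant map, and so is invariant and an infinite cycle.
Hence
\begin{equation}\label{Dzero}
\text{$B_+$ is good, and $D=0$ on $A$.}
\end{equation}
The same holds for its stable retracts $P_+$, $P$, and $S^0$. It follows from
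\ref{MU}.b that $P/P^{2n-2}$ is good, and then from \ref{MU}.c that $B/X$ is good.

The sphere $S^4$ is also good. Under the maps in (II), the canonical class
$\iota\in\MUt^4(S^4)$ goes to a generator of $\pi_4KU$, and therefore
\begin{equation}\label{Diota}
D\iota\ne0.
\end{equation}
These two values of $D$ determine all that we need.

\begin{lem}\label{De}
There is a power series $\delta(T)=t(T)\bigl(1+T\lambda(T)\bigr)$, with
$\lambda(T)\in MU^*[[T]]$, such that $De_n=\eps_n\delta(x)e_n$ for all $n\ge1$.
\end{lem}
\begin{proof}
Let $W$ be the Thom space of $4\xi=2(\xi\otimes\C)$ over $P$, with Thom class
$U$. This class restricts to $\iota$ on the bottom cell and to $x^2$ on the zero
section, and both restrictions are fixed by $\tau$. So if $\tau U-U=fU$, then
$f\in(x)$ and $x^2f=0$. By \ref{MU}.a, $f=0$. Hence $W$ is good.

Write $DU=\delta(x)U$, with $\delta$ a series of degree $-2$. Restricting to the
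zero section, we find that $x^2\delta(x)=D(x^2)=0$ in
$$MU^*(P)/2=(MU^*/2)[[x]]/(x^2t(x)).$$
So, mod 2, $\delta$ is the product of $t$ and a series of degree 0. The constant
term of this last series lies in $MU^0/2=\F_2$, and restriction to the bottom
cell shows, by (\ref{Diota}), that it is 1. Thus $\delta$, which matters only
mod 2, may be chosen in the stated form.

Let $j=\lfloor n/2\rfloor$. If $n$ is even, the inclusion
$(2n-1)\xi\subset4j\xi$ gives a map $P/P^{2n-2}\to W^{\wedge j}$. If $n$ is odd,
the equality $(2n-1)\xi=4j\xi\oplus\xi$ gives a map
$P/P^{2n-2}\to W^{\wedge j}\wedge P$. The product $U^j$ in the first case, and
$U^je_1$ in the second, restricts to $x^n$ on the zero section, and so equals
$e_n$. Since $De_1=0$, the Leibniz rule gives $De_n=j\,\delta(x)e_n$. Finally,
$j\equiv\eps_n$ mod 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{axial}]
By the homotopy extension property, the axial map extends to a map of pairs
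$$\mu:(B,X)\to(P,P^{2c-2})$$
which classifies $\xi\otimes\xi$ on $B$. Let $z=\mu^*x\in A$; this is the formal
sum of $x$ and $y$. By \ref{MU}.c there are $f,g\in A$ with
\begin{equation}\label{rel1}
\mu^*e_c=fe_a'+ge_b''\quad\text{in }MU^{2c}(B,X).
\end{equation}
By (\ref{Dzero}) and the Leibniz rule for the diagonal $B/X\to B_+\wedge B/X$,
the operation $D$ is $A$-linear on $MU^*(B,X)$. We apply it to (\ref{rel1}).
Lemma \ref{De} and naturality give
\begin{equation}\label{rel2}
\eps_a\delta(x)fe_a'+\eps_b\delta(y)ge_b''+\eps_c\delta(z)\mu^*e_c
\in2\,MU^*(B,X).
\end{equation}

The law $F$ of Section \ref{pfsec} is classified by a ring homomorphism
$MU^*\to\Lambda$. By \ref{MU}.a and \ref{ring}, this extends to a ring
homomorphism $A\to R$ which takes $x$, $y$, and $z$ to the elements with the same
names. We keep the names $f$, $g$, $t$, and $\delta$ for their images as well.
By \ref{MU}.c, the composite $MU^*(B,X)\to A\to R$ takes values in the ideal
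$I=(x^a,y^b)$. It sends (\ref{rel1}) to
\begin{equation}\label{rel3}
z^c=fx^a+gy^b,
\end{equation}
which proves part a.

Let $w$ be any one of $x,y,z\in R$. Since $p(w)=0$, we have $wt(w)=-2$, and
hence $\delta(w)\equiv t(w)$ mod $2R$. As $x^a$, $y^b$, and $z^c$ lie in $I$, the
image of (\ref{rel2}) shows that $2I$ contains
$$\eps_at(x)fx^a+\eps_bt(y)gy^b+\eps_ct(z)z^c
=-2\bigl(\eps_afx^{a-1}+\eps_bgy^{b-1}+\eps_cz^{c-1}\bigr).$$
Since $R$ is a domain and $2\ne0$ in $R$, we may cancel the 2. Multiplying then
by $xy$, we obtain
$$\eps_ay\cdot fx^a+\eps_bx\cdot gy^b+\eps_cxyz^{c-1}\in(x^{a+1},y^{b+1}).$$
Modulo this ideal, (\ref{rel3}) gives $y\cdot fx^a\equiv yz^c$ and
$x\cdot gy^b\equiv xz^c$. This proves part b.
\end{proof}

\end{document}
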